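\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{fringeintro}{Supersequence Formula~\ref{theorem:formula}}
\newtheorem*{powerintro}{Power Law Dichotomy~\ref{theorem:dichotomy}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}

\begin{document}

\title{Ziggurat fringes of arbitrary words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
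Chowdhury proved that the Calegari--Walker ziggurat of a positive word in $a,b$ has a fringe of length $1/(\sigma q)$ over $p/q$. We study what happens without positivity. For words that omit $b^{-1}$ we give an exact formula: the fringe length is the reciprocal of the length of a shortest periodic supersequence, and this length is $\sigma q$ plus an eventually periodic term, which can be nonzero. For arbitrary words we determine exactly when the fringe length has order $1/q$. Examples show that the exact formula cannot extend to all words obeying this power law.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $G$ for the group of increasing homeomorphisms of $\R$ commuting with $x\mapsto x+1$, and $\rot\colon G\to\R$ for the rotation number. An \emph{action} of the free group $F=\langle a,b\rangle$ is a homomorphism $F\to G$; we use the same symbol for a word and its image. Let $h_a,h_b$ be the exponent sums of $a,b$ in a word $w\in F$. Following Chowdhury \cite{Chowdhury}, the \emph{fringe} of $w$ over a rational number $r$ is the set of $t\in[0,1)$ for which some action has
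\[\rot(a)=r,\qquad \rot(b)=t,\qquad \rot(w)=h_ar+h_b.\]
The \emph{fringe length} $\fr_w(r)$ is the largest $x\in[0,1]$ such that the fringe contains $(1-x,1)$. Fractions $p/q$ are always reduced, with $q>0$.

Chowdhury's Fringe Formula says that if $w$ is \emph{positive}, that is, contains neither $a^{-1}$ nor $b^{-1}$, then
\begin{equation}\label{eq:chowdhury}
\fr_w(p/q)=\frac1{\sigma_w(g)\,q},\qquad g=\gcd(q,h_a),
\end{equation}
where $g\sigma_w(g)$ is an integer depending only on $w$ and $g$. We prove two theorems that go beyond positive words. The first allows $a^{-1}$ to occur freely.

\begin{fringeintro}
Suppose that $w$ contains $b$ but not $b^{-1}$, and that $h_a\ne0$. Then the fringe over $p/q$ is $[1-1/N_w(q),1)$, where $N_w(q)$ is the least length of a $q$-periodic supersequence of the itinerary of $w$. Moreover
\[N_w(q)=\sigma_w(g)\,q+\delta_w(q),\qquad g=\gcd(q,h_a),\]
where $\sigma_w(g)$ is a positive rational number and $\delta_w$ is nonnegative and eventually periodic.
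\end{fringeintro}

The itinerary records the exponent sum of $a$ at each occurrence of $b$; see \S\ref{subsection:statement}. The second theorem allows all four letters. Call a word with $h_a\neq0$ and $h_b>0$ \emph{tame} if $\rot(w)\le h_a\rot(a)+h_b$ for every action with $\rot(b)<1$, and \emph{wild} otherwise.

\begin{powerintro}
Let $w\in F$ have $h_a\ne0$ and $h_b>0$.
\begin{enumerate}
\item There is $c_w>0$ such that $\fr_w(p/q)\ge c_w/q$ for all $p/q$.
\item If $w$ is tame, there is $C_w$ such that the fringe over every $p/q$ lies in $(1-C_w/q,1)$.
\item If $w$ is wild, there is an open dense subset of $\R$ on which $\fr_w$ is locally bounded away from $0$.
\end{enumerate}
Thus $\fr_w(p/q)$ has order $1/q$ if and only if $w$ is tame.
\end{powerintro}

The remaining values of $h_a,h_b$ are easier, and are treated in \S\ref{subsection:normalization} and \S\ref{subsection:zero}.

\subsection{Motivation}
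Let $R(w;r,t)$ be the largest value of $\rot(w)$ among actions with $\rot(a)=r$ and $\rot(b)=t$. For $w=ab$, a formula for $R$ was conjectured by Jankins--Neumann \cite{JN} and proved by Naimi \cite{Naimi}. Calegari--Walker \cite{CW} studied $R$ for general words and named its graph a \emph{ziggurat}. They showed that for positive $w$ and rational $r$, the function $R(w;r,\cdot)$ equals $h_ar+h_b$ on an interval ending at $1$, which is the fringe. Gordenko \cite{Gordenko} found projective self-similarities of the $ab$-ziggurat, and formula \eqref{eq:chowdhury} accounts for similar patterns along the edges of the ziggurats of other positive words.

Chowdhury's thesis \cite{thesis} also gives criteria for the rationality of $R$ for non-positive words, and Massoni--Zung \cite{MZ} have recently studied ziggurats attached to flows on $3$-manifolds. We know of no earlier formula or estimate for fringe lengths of non-positive words. The proof of \eqref{eq:chowdhury} uses the Stairstep Algorithm of \cite{CW}, which replaces each generator by the largest monotone map with a given periodic orbit. This is not available for a generator that occurs with both signs, so we work with a periodic orbit of $w$ instead.

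\subsection{Statement of results}
After the preliminaries of \S\ref{section:background}, we prove the Supersequence Formula in \S\ref{section:formula}, together with a version for more generators. In \S\ref{section:power} we prove the Power Law Dichotomy, and show that tameness is decidable.

In \S\ref{section:examples} we recover \eqref{eq:chowdhury}, with a closed expression for $\sigma_w$, and show that the form of our theorems is forced. For $w=a^3ba^{-1}b$ and odd $q$,
\[\fr_w(p/q)=\frac2{3q+1},\]
so the term $\delta_w$ is needed and $g\sigma_w(g)$ need not be an integer. Every binary shortest common supersequence problem occurs as the computation of a fringe length. There is also a tame word, containing $b^{-1}$, whose fringe length depends on $p$. We do not obtain an exact formula for such words, and we do not know whether an asymptotic one holds. Finally, \S\ref{section:similarity} discusses self-similarity.

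\section{Background}\label{section:background}

\subsection{Rotation numbers}
Words act from right to left, and inequalities between maps are pointwise. The number $\rot(f)=\lim f^k(0)/k$ is defined for every nondecreasing $f$ commuting with integer translations, and is nondecreasing in $f$. On $G$ it is continuous and invariant under conjugation. We use the following facts about $f\in G$; see \cite{Ghys} for the first two.
\begin{itemize}
\item[(R1)] $|f^k(x)-x-k\rot(f)|\le1$ for all $x$ and $k$. For integers $c$ and $d>0$, we have $\rot(f)=c/d$ if and only if $f^d(x)=x+c$ for some $x$.
\item[(R2)] $\rot(f)<0$ if and only if $f<\id$. In this case $f$ preserves a $\Z$-periodic measure $\nu$ with $\nu[0,1)=1$, and $\nu[f(x),x)=-\rot(f)$ for all $x$.
\item[(R3)] \cite[Prop.~2.16]{CW} For every $w,r,t$, the values of $\rot(w)$ over all actions with $\rot(a)=r$ and $\rot(b)=t$ form an interval. Rigid rotations show that it contains $h_ar+h_bt$.
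\end{itemize}

Suppose that $\rot(a)=p/q$. We write
\[T(x)=a^q(x)-p,\qquad b_j=a^{-j}ba^j\quad(j\in\Z),\]
so that $b_{j+q}=T^{-1}b_jT$. A \emph{cell} is a fixed point of $T$, or a component of the complement of the fixed set. Cells are bounded and $T$-invariant. For each cell $I$,
\begin{equation}\label{eq:cells}
\text{the cells } a^jI+k\quad(0\le j<q,\ k\in\Z)\text{ are pairwise disjoint.}
\end{equation}
Indeed, if $a^jI=I+k$ with $|j|<q$, then $a^j(x)=x+k$ for an endpoint $x$ of $I$. Hence $jp/q=k$, and $j=k=0$.

\subsection{Normalization}\label{subsection:normalization}
Subtract $1$ from $b$, and put $\epsilon=1-t$. The fringe becomes the set $\Phi_w(r)$ of those $\epsilon\in(0,1]$ for which some action has
\[\rot(a)=r,\qquad\rot(b)=-\epsilon,\qquad\rot(w)=h_ar.\]
Tameness now says that $\rot(w)\le h_a\rot(a)$ whenever $b<\id$. For example, a power of $a$ times a product of conjugates of $b$ has this property.

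If $h_b=0$, rigid rotations give $\Phi_w(r)=(0,1]$. Replacing $w$ by $w^{-1}$ does not change $\Phi_w$, so we may assume $h_b>0$. Replacing $a$ by $a^{-1}$ and $r$ by $-r$, we may assume that $h:=h_a\ge0$. We make both assumptions from now on.

\subsection{Partial maps}
A \emph{partial map} is a strictly increasing map $f\colon X\to\R$ commuting with integer translations, where $X$ is a union of $k$ cosets of $\Z$ and $1\le k<\infty$. Put
\[f_-(x)=f\bigl(\max X\cap(-\infty,x]\bigr),\qquad f_+(x)=f\bigl(\min X\cap[x,\infty)\bigr).\]
The following lemma is a form of the method of perturbation of \cite[Thm.~3.2]{CW}.

\begin{lemma}\label{lemma:extension}
The rotation numbers of the extensions of $f$ in $G$ fill the interval $[\rot(f_-),\rot(f_+)]$. Its endpoints are rational, with denominators at most $k$. If $f<\id$ on $X$, then $\rot(f_-)\le-1/k$.
\end{lemma}

\begin{proof}
The extensions form a convex set and lie between $f_-$ and $f_+$. Choose $\eta>0$ so that distinct points of $X\cup f(X)$ are more than $2\eta$ apart. There is an extension $f'$ with $f'(x'-\eta)=f(x)+\eta$ whenever $x<x'$ are consecutive in $X$. For $y\in f(X)$ it satisfies $f'(y+\eta)\le f_-(y)+\eta$. Iterating gives $\rot(f')=\rot(f_-)$. The other endpoint is symmetric.

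The maps $f_\pm$ take $k$ values modulo $1$, so they have periodic orbits of period at most $k$. If $f<\id$ on $X$, each step of $f_-$ moves left past a point of $X$, which gives the last claim.
\end{proof}

\begin{corollary}\label{corollary:closed}
If $w$ has length $\ell$, then $\Phi_w(p/q)$ is the intersection of $(0,1]$ with finitely many closed intervals whose endpoints are rational with denominators at most $q\ell$.
\end{corollary}

\begin{proof}
Given an action showing that $\epsilon\in\Phi_w(p/q)$, choose $x$ with $w^q(x)=x+hp$. This equation uses the values of $b$ at no more than $q\ell$ points, and it persists for every extension of the resulting partial map. Apply Lemma~\ref{lemma:extension}, and note that only finitely many subsets of $(0,1]$ are cut out by intervals of the stated kind.
\end{proof}

\section{A formula for fringe lengths}\label{section:formula}

\subsection{Statement of the Supersequence Formula}\label{subsection:statement}
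In this section $w$ contains no $b^{-1}$, and $h>0$. Put $n=h_b$, and let $A_i$ be the exponent sum of $a$ to the right of the $i$th letter $b$, counted from the right. Extend this to all $i\in\Z$ by $A_{i+n}=A_i+h$. We call $A=(A_i)$ the \emph{itinerary} of $w$. For $k\ge1$,
\begin{equation}\label{eq:itinerary}
w^k=a^{kh}\,b_{A_{kn}}\cdots b_{A_2}b_{A_1}.
\end{equation}

\begin{definition}
A \emph{$q$-periodic supersequence} of $A$ of \emph{length} $N\ge1$ is a sequence of integers $(S_k)_{k\in\Z}$ such that $S_{k+N}=S_k+q$ for all $k$, and $S_{\iota(i)}=A_i$ for some strictly increasing $\iota\colon\Z\to\Z$. We call $\iota$ an \emph{embedding}. Let $N_w(q)$ be the least possible length.
\end{definition}

Concatenating the blocks $(A_1+j,\dots,A_n+j)$ for $j\in\Z$ shows that $N_w(q)\le nq$.

\begin{theorem}[Supersequence Formula]\label{theorem:formula}
For every $p/q$ we have $\Phi_w(p/q)=(0,1/N_w(q)]$. Moreover $N_w(q)=\sigma_w(g)q+\delta_w(q)$, where $g=\gcd(q,h)$, the number $\sigma_w(g)$ is positive and rational, and $\delta_w$ is nonnegative and eventually periodic.
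\end{theorem}

Each integer occurs only finitely often in a periodic supersequence. Therefore the pointwise minimum of all embeddings is an embedding. It is fixed by the order-preserving bijection $\iota\mapsto\iota(\,\cdot+nq/g)-Nh/g$ of the set of embeddings. So we may always assume that
\begin{equation}\label{eq:periodic}
\iota(i+nq/g)=\iota(i)+Nh/g.
\end{equation}

\subsection{Proof of the Supersequence Formula}

\subsubsection{From actions to supersequences}

\begin{lemma}\label{lemma:necessary}
If an action has $\rot(a)=p/q$, $\rot(b)=-\epsilon<0$ and $\rot(w)=hp/q$, then $N_w(q)\le1/\epsilon$.
\end{lemma}

\begin{proof}
Choose $y_0$ with $w^q(y_0)=y_0+hp$, and define $y_i$ for $i\in\Z$ by $y_i=b_{A_i}(y_{i-1})$. This sequence is strictly decreasing, since $b<\id$. By \eqref{eq:itinerary} we have $y_{qn}=T^{-h}(y_0)$, and hence $y_{i+qn}=T^{-h}(y_i)$ for all $i$. So all the $y_i$ lie in one cell $I$, which is an open interval on which $T>\id$.

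Let $x^*$ be a fixed point of $T$, and put
\[Z=\{b^k(x^*):1\le k\le1/\epsilon\}+\Z.\]
We claim that $a^{A_i}[y_i,y_{i-1})$ meets $Z$ for every $i$. This interval has the form $[b(x),x)$. It lies in the cell $a^{A_i}I$, so after an integer translation it lies in $(x^*-1,x^*)$. It then contains $b^k(x^*)$ for some $k\ge1$, and the inequality $b^k(x^*)>x^*-1$ forces $k\epsilon\le1$. This proves the claim.

Now consider the set of pairs $(y,j)\in I\times\Z$ with $a^j(y)\in Z$. It is preserved by $\tau(y,j)=(T^{-1}y,j+q)$. By \eqref{eq:cells}, the number of $\tau$-orbits is
\[N=\sum_{j=0}^{q-1}|Z\cap a^jI|\le1/\epsilon.\]
Order the pairs by decreasing $y$, breaking ties by increasing $j$. Orbits of $T$ do not accumulate in $I$, so this order has type $\Z$, and $\tau$ is the shift by $N$. The second coordinates therefore form a sequence $S$ with $S_{k+N}=S_k+q$. By the claim there is, for every $i$, a pair $(y,A_i)$ with $y_i\le y<y_{i-1}$. These pairs embed $A$ in $S$.
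\end{proof}

\subsubsection{From supersequences to actions}

\begin{lemma}\label{lemma:sufficient}
If $A$ has a $q$-periodic supersequence $S$ of length $N$, then $(0,1/N]\subset\Phi_w(p/q)$.
\end{lemma}

\begin{proof}
Let $f\in G$ commute with translation by $1/q$, fix $0$, and satisfy $f>\id$ on $I=(0,1/q)$. Put $a=f+p/q$. Then $\rot(a)=p/q$, $T=f^q$, and $I$ is a cell. Choose a strictly decreasing sequence $(c_k)_{k\in\Z}$ in $I$ with $c_{k+N}=T^{-1}(c_k)$, and put
\[J_k=a^{S_k}[c_k,c_{k-1}].\]
Then $J_{k+N}=J_k+p$. The intervals $J_1,\dots,J_N$ have disjoint interiors modulo $1$. Indeed, if $S_k\not\equiv S_{k'}\pmod q$, this follows from \eqref{eq:cells}. Otherwise we can change $k$ by a multiple of $N$ to make $S_k=S_{k'}$, and then it is clear.

List the integer translates of the $J_k$ from left to right as $[l_j,r_j]$, with midpoints $z_j$. The assignments $z_j\mapsto z_{j-1}$ and $r_j\mapsto l_j$ define a partial map; let $b\in G$ extend it. Then $\rot(b)=-1/N$ and $b_{S_k}(c_{k-1})=c_k$. Consequently
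\[b_{A_i}(c_{\iota(i-1)})\ge b_{A_i}(c_{\iota(i)-1})=c_{\iota(i)}.\]
By \eqref{eq:itinerary} and \eqref{eq:periodic},
\[w^q(c_{\iota(0)})\ge a^{qh}(c_{\iota(0)+Nh})=c_{\iota(0)}+hp,\]
so $\rot(w)\ge hp/q$.

Replace $b$ by $(1-s)b+s\,\id$, for $0\le s\le1$. Its rotation number takes every value in $[-1/N,0]$, while $w$ increases with $s$ and never exceeds $a^h$. Hence $\rot(w)=hp/q$ throughout.
\end{proof}

The two lemmas prove that $\Phi_w(p/q)=(0,1/N_w(q)]$.

\subsubsection{Reduction to a finite graph}\label{subsubsection:graph}
Fix a positive divisor $g$ of $h$. Let $\mathcal L$ be the set of pairs $(c,i)\in g\Z\times\Z$ modulo $(c+h,i)\sim(c,i+n)$. Its elements are called \emph{letters}, and the \emph{height} of $(c,i)$ is $A_i+c$. Fixing $c$ gives a \emph{strand}, ordered by $i$. There are $h/g$ strands, and $g\Z$ acts on $\mathcal L$ by translating $c$.

For a positive multiple $q$ of $g$, a \emph{schedule} of \emph{rise} $q$ and \emph{length} $N$ is a surjection $\lambda\colon\mathcal L\to\Z$ such that $\lambda$ is strictly increasing on each strand, height is constant on each fibre, and $\lambda(e+q)=\lambda(e)+N$.

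If $\gcd(q,h)=g$, then $N_w(q)$ is the least length of a schedule of rise $q$. In one direction, the heights of the fibres of a schedule form a supersequence. In the other, given a supersequence, put $\lambda(kq,i)=\iota(i)+kN$. This is defined on all of $\mathcal L$, and is well defined by \eqref{eq:periodic}. Discarding empty fibres gives a schedule of length at most $N$.

Choose an integer $W\ge0$ such that $A_{i'}\ge A_i-W$ whenever $i'\ge i$. A \emph{cut} is a set $C\subset\mathcal L$ that meets each strand in an initial segment and, for some integer $m$, contains all letters of height less than $m-hW$ and none of height greater than $m$. There are finitely many cuts up to translation by $g\Z$.

\begin{lemma}\label{lemma:cuts}
Every schedule can be replaced by one of the same rise and length in which all the sets $\{\lambda\le k\}$ are cuts.
\end{lemma}

\begin{proof}
Write $e\preceq e'$ if one can pass from $e$ to $e'$ by steps that either go forward along a strand or stay in a fibre. Along such a chain $\lambda$ does not decrease. If the chain takes two forward steps on the same strand, we can therefore replace them, and everything between them, by a single step. So at most $h$ forward steps are needed, and the height of $e$ exceeds that of $e'$ by at most $hW$.

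Let $\kappa(e)$ be the greatest height of a letter $e''\preceq e$. Then $\kappa(e)$ exceeds the height of $e$ by an amount in $[0,hW]$. Also $\kappa$ is constant on fibres, is nondecreasing on strands, and satisfies $\kappa(e+q)=\kappa(e)+q$. Renumber the fibres in the lexicographic order of $(\kappa,\lambda)$. This gives a schedule of the same rise and length. The union of the fibres up to a given one is a cut, with $m$ equal to the value of $\kappa$ on that fibre.
\end{proof}

Join a cut $C$ to a cut $C'\supsetneq C$ by an arrow if $C'\setminus C$ has constant height and contains at most one letter of each strand. The quotient by $g\Z$ is a finite directed graph. A closed walk of length $N$ in it lifts to a path from some $C$ to $C+v$ with $v>0$. We call $v$ the rise of the walk; the translates of the path form a schedule of rise $v$ and length $N$. By Lemma~\ref{lemma:cuts}, when $\gcd(q,h)=g$, the number $N_w(q)$ is the least length of a closed walk of rise $q$.

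What remains is a familiar argument from min-plus algebra (compare \cite{BCOQ}). Let $\sigma=\sigma_w(g)$ be the least ratio of length to rise over the simple cycles of the graph, and call a simple cycle \emph{critical} if it attains this ratio. Then $\sigma$ is positive and rational. Closed walks decompose into simple cycles, so $\delta_w(q):=N_w(q)-\sigma q\ge0$.

Take a critical cycle of rise $v$ through a cut $C$. For large $q$, choose $k\ge0$ with $hW<q-kv\le hW+v$. Then $C+kv\subset C+q$, and these sets differ by a bounded number of letters. Follow the cycle $k$ times, and then add the missing letters one at a time. This gives a schedule of rise $q$ and length at most $\sigma q+O(1)$. So $\delta_w$ is bounded, and it takes finitely many values since $\sigma$ is rational.

It follows that a shortest closed walk of rise $q$ contains a bounded number of noncritical cycles. For large $q$ it therefore contains a critical one. Let $M$ be a common multiple of $h$ and the rises of all simple cycles. Repeating the critical cycle shows that $\delta_w(q+M)\le\delta_w(q)$. Thus $\delta_w$ is eventually constant on each residue class modulo $M$. This completes the proof of Theorem~\ref{theorem:formula}.\qed

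\subsection{More generators}
Let $w$ be a word in $a^{\pm1},b^{(1)},\dots,b^{(d)}$ that involves every $b^{(k)}$ and has $h=h_a>0$. Give each term of the itinerary the colour $k$ of the corresponding generator. Supersequences are now coloured periodically, and embeddings must preserve colours.

\begin{theorem}
Let $\epsilon_1,\dots,\epsilon_d>0$. There is an action with $\rot(a)=p/q$, $\rot(b^{(k)})=-\epsilon_k$ for all $k$, and $\rot(w)=hp/q$ if and only if some $q$-periodic supersequence has, for each $k$, at most $1/\epsilon_k$ terms of colour $k$ per period.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{lemma:necessary}, define a set $Z^{(k)}$ for each $b^{(k)}$. Use the triples $(y,j,k)$ with $a^j(y)\in Z^{(k)}$, breaking ties by $j$ and then by $k$. At most $1/\epsilon_k$ of the $\tau$-orbits have colour $k$. In the proof of Lemma~\ref{lemma:sufficient}, construct $b^{(k)}$ from the intervals $J_i$ of colour $k$ alone, and deform each $b^{(k)}$ towards the identity separately. Nothing else changes.
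\end{proof}

\section{The power law}\label{section:power}

\subsection{Statement of the dichotomy}
We now allow $b^{-1}$. Except in \S\ref{subsection:zero}, we assume $h>0$ and $h_b>0$.

\begin{theorem}[Power Law Dichotomy]\label{theorem:dichotomy}
There is $c_w>0$ with $\fr_w(p/q)\ge c_w/q$ for all $p/q$. If $w$ is tame, there is $C_w$ with $\Phi_w(p/q)\subset(0,C_w/q)$ for all $p/q$. If $w$ is wild, then $\fr_w$ is locally bounded away from $0$ on an open dense subset of $\R$.
\end{theorem}

Write $w=w_\ell\cdots w_1$ as a product of letters, and set $w_{i+\ell}=w_i$. Make $\Z$ into a graph by joining $i-1$ to $i$. If $w_i$ is $a$ or $b$, this edge has that label, with tail $i-1$ and head $i$. If $w_i$ is $a^{-1}$ or $b^{-1}$, it has label $a$ or $b$ respectively, with tail $i$ and head $i-1$. An \emph{orbit} of an action is a sequence with $x_i=w_i(x_{i-1})$ for all $i\in\Z$.

Define $H,K\colon\Z\to\Z$ by $H(0)=K(0)=0$ and the following rule. From tail to head, an $a$-edge increases $H$ by $1$ and preserves $K$, and a $b$-edge does the opposite. Then $H(i+\ell)=H(i)+h$ and $K(i+\ell)=K(i)+h_b$. Splitting $i'-i$ into full periods and a remainder gives
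\begin{align}
H(i')&>H(i)-\ell&&\text{if }i'\ge i,\label{eq:backtrack}\\
K(i')&>K(i)&&\text{if }H(i')\ge H(i)+\ell^2.\label{eq:drift}
\end{align}
The $m$th \emph{level} is $V_m=H^{-1}(m)$. It has at most $\ell$ elements.

\subsection{The lower bound}
The function $\phi(i)=(h_b/h)H(i)-K(i)$ is periodic. Put $\Delta=\max\phi-\min\phi\ge1$, and let $0<\epsilon<1/(q\Delta)$. Choose $\eta$ so that all the numbers $u_i=\eta+\epsilon\phi(i)$ lie in $(0,1/q)$. An $a$-edge increases $u_i$ by $\epsilon h_b/h$, and a $b$-edge decreases it by $\epsilon$. So there is $f\in G$ that commutes with translation by $1/q$, fixes $0$, and sends $u_{\tail(e)}$ to $u_{\head(e)}$ for each $a$-edge $e$.

Put $a=f+p/q$ and $b(x)=x-\epsilon$. Then $\rot(a)=p/q$, and $x_i=u_i+H(i)p/q$ is an orbit, so $\rot(w)=hp/q$. This proves the first assertion with $c_w=1/\Delta$.

\subsection{Diagrams and barriers}
We next describe tameness combinatorially. The diagrams below are similar in spirit to those used by Holland--McCleary \cite{HM} for lattice-ordered groups.

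\begin{definition}
A \emph{diagram} is a total preorder on each level (ties are allowed), such that:
\begin{itemize}
\item[(D1)] if edges $e,e'$ have the same label and their tails are on the same level, then $\tail(e)\le\tail(e')$ if and only if $\head(e)\le\head(e')$;
\item[(D2)] $\head(e)<\tail(e)$ for every $b$-edge $e$.
\end{itemize}
For a positive multiple $D$ of $h$, it has \emph{period} $D$ if it is invariant under $i\mapsto i+\ell D/h$. A \emph{barrier} of length $L$ is a sequence $e_m,\dots,e_{m+L-1}$, where $e_j$ is an $a$-edge from $V_j$ to $V_{j+1}$ and $\tail(e_j)\le\head(e_{j-1})$ for $m<j<m+L$. A diagram is \emph{unobstructed} if its barriers have bounded length.
\end{definition}

An orbit of an action with $b<\id$ gives a diagram, in which each level is ordered by the values $x_i$.

\begin{proposition}\label{proposition:wild}
The word $w$ is wild if and only if it has an unobstructed periodic diagram. In that case $\fr_w$ is locally bounded away from $0$ on an open dense set.
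\end{proposition}

\begin{proof}
Suppose that an action has $b<\id$ and $\rot(w)>h\rot(a)$, and take the diagram of an orbit. By (R1), $x_i=H(i)\rot(w)/h+O(1)$. A barrier of length $L$ with first tail $i$ and last head $i'$ gives $x_{i'}\le a^L(x_i)$. Hence $L\rot(w)/h\le L\rot(a)+O(1)$, and for some $L$ there is no barrier of length $L$.

The blocks $V_m,\dots,V_{m+L}$ with $h\mid m$ are translates of one another, and can be ordered in only finitely many ways. So two of them, starting at $m$ and at $m'>m+L$, are ordered alike. Repeat the levels in $[m,m')$ periodically. Any $L+1$ consecutive levels of the result also occur in the original diagram. So the result is a periodic diagram with no barrier of length $L$.

Conversely, take a diagram of period $D$ with no barrier of length $L$, and any $p/q$ with $D\mid q$. Write $I_k=(k/q,(k+1)/q)$. Choose points $x_i\in I_{pH(i)}$ that induce the given preorder on each level and satisfy $x_{i+\ell q/h}=x_i+p$. Two levels occupy the same interval modulo $1$ only if they are congruent modulo $q$. So by (D1) the $a$-edges define a partial map $f$, and the $b$-edges define a partial map $f'$. If $a$ and $b$ are any extensions of these, then $(x_i)$ is an orbit, and $\rot(w)=hp/q$.

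Some extension of $f'$ fixes every $k/q$. By (D2) and Lemma~\ref{lemma:extension}, we can therefore give $\rot(b)$ any value in $[-1/(q\ell),0]$.

Some extension of $f$ sends every $k/q$ to $(k+p)/q$. The map $f_-$ sends a point $x\in I_k$ into $I_{k+p}$ if the domain of $f$ meets $I_k\cap(-\infty,x]$, and into an interval further left otherwise. If the first alternative held for $L$ consecutive steps of an $f_-$-orbit, the edges used would form a barrier of length $L$. Hence $\rot(f_-)\le p/q-1/(Lq)$, and we can give $\rot(a)$ any value
\[r\in\Bigl(\frac pq-\frac1{Lq},\frac pq\Bigr).\]
For these actions $\rot(w)=hp/q>hr$, so $w$ is wild. If $\rot(b)=-\epsilon<0$, then $hr$ lies between $\rot(w)$ and $hr-h_b\epsilon$. So (R3) gives $\fr_w(r)\ge1/(q\ell)$ for every rational $r$ in the displayed interval. The union of these intervals, over all $p/q$ with $D\mid q$, is open and dense.
\end{proof}

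\begin{remark}
Tameness is decidable. Periodic diagrams are closed walks in a finite graph, whose vertices are the admissible preorders on $V_m$ for $m$ modulo $h$. An unobstructed one exists if and only if some closed walk is crossed by no barrier from beginning to end. Recording the set of heads reachable by barriers turns this into a reachability question in a larger finite graph.
\end{remark}

\subsection{The upper bound}
Put
\[\Lambda=\ell^2+4\ell,\qquad \rho=2\Lambda+1,\qquad Q=\ell^2(\Lambda+1)^2.\]
Let $B\subset F$ be the set of words of length at most $(Q+1)\rho$, and let $C_w=2^{Q+1}\ell|B|$. We make no attempt to optimize this constant. Suppose that an action has
\[\rot(a)=p/q,\qquad\rot(w)=hp/q,\qquad\rot(b)=-\epsilon,\qquad\epsilon\ge C_w/q.\]
We will construct an unobstructed periodic diagram. By Proposition~\ref{proposition:wild}, this will finish the proof of Theorem~\ref{theorem:dichotomy}.

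The idea is that long barriers must run through one of a few cells, and that somewhere these cells are much smaller than a step of $b$. There we can reorder the diagram so that every barrier falls out of its cell.

\subsubsection{Heavy cells}
Choose an orbit with $x_{i+q\ell}=x_i+hp$. Its diagram has period $qh$. Put $y_i=a^{-H(i)}(x_i)$. Each level is ordered by the $y_i$. The two ends of an $a$-edge $e$ have the same value, which we denote $y(e)$. A $b$-edge on level $m$ goes from a value $y$ to the value $b_m(y)$. Finally,
\begin{equation}\label{eq:return}
y_{i+q\ell}=T^{-h}(y_i).
\end{equation}

Call a cell \emph{heavy} if every level has an element $i$ with $y_i$ in that cell. There are at most $\ell$ heavy cells, since $|V_0|\le\ell$. By \eqref{eq:return}, the $y_i$ occupy at most $q\ell$ cells, and a cell containing values from $qh$ consecutive levels is heavy.

\subsubsection{Choosing a window}
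Let $\nu$ be a $b$-invariant measure as in (R2). For each cell $I$ and each $u\in F$, \eqref{eq:cells} gives $\sum_{j=0}^{q-1}\nu(ua^jI)\le1$. Summing over $u\in B$ and over the heavy cells, we find $m_0$ such that
\begin{equation}\label{eq:small}
\nu(ua^{m_0}I)\le\ell|B|/q\le2^{-Q-1}\epsilon\qquad\text{for all $u\in B$ and all heavy $I$.}
\end{equation}
Put $m_1=m_0+\Lambda$. The levels in $[m_0,m_1]$ form the \emph{window}. Let $Y$ be the set of values $y_i$ on these levels, so that $|Y|^2\le Q$.

\begin{lemma}\label{lemma:classes}
There is an equivalence relation $\approx$ on $Y$, whose classes are convex in $Y$, such that:
\begin{enumerate}
\item two $b$-edges on the same level of the window have equivalent values at their tails if and only if they have equivalent values at their heads;
\item the values at the two ends of a $b$-edge in the window are inequivalent;
\item points of $Y$ in the same heavy cell are equivalent.
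\end{enumerate}
\end{lemma}

\begin{proof}
For an interval $J$, let $\|J\|_k$ be the maximum of $\nu(ua^{m_0}J)$ over words $u$ of length at most $k$. This is monotone and subadditive in $J$. For $m_0\le m\le m_1$ we have
\begin{equation}\label{eq:norms}
\|b_m^{\pm1}J\|_k\le\|J\|_{k+\rho},\qquad \|[b_m(y),y]\|_\rho\ge\epsilon.
\end{equation}
The first inequality holds because $a^{m_0}b_ma^{-m_0}$ has length at most $\rho$. The second follows from (R2), with $u=a^{m-m_0}$.

For $0\le s\le Q$, write $y\approx_sy'$ if $y=y'$, or if the closed interval $J$ between $y$ and $y'$ satisfies
\[\|J\|_{(Q+1-s)\rho}\le2^{s-Q-1}\epsilon.\]
These are $Q+1$ nonempty subsets of $Y\times Y$, increasing with $s$. So $\approx_s$ and $\approx_{s+1}$ coincide for some $s<Q$; call this relation $\approx$. It is transitive, because $y\approx_sy'\approx_sy''$ implies $y\approx_{s+1}y''$. Its classes are convex by monotonicity. The first inequality in \eqref{eq:norms} shows that applying $b_m^{\pm1}$ to an $\approx_s$-related pair gives an $\approx_{s+1}$-related pair, if the images lie in $Y$. This is (1). The second inequality gives (2), and \eqref{eq:small} gives (3).
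\end{proof}

Write $[y]$ for the class of $y$. The classes inherit a linear order from $Y$.

\subsubsection{Reordering the window}

\begin{lemma}\label{lemma:window}
The orders on the levels strictly between $m_0$ and $m_1$ can be changed so as to give a diagram with the following property. If $e_{m_0-1},\dots,e_{m_1}$ is a barrier, and $y(e_{m_0-1})$ lies in or to the left of a heavy cell $I$, then $y(e_{m_1})$ lies to the left of $I$.
\end{lemma}

\begin{proof}
Define $(t_i)$ to equal $y_i$ for very negative $i$, to be constant across $a$-edges, and to change along a $b$-edge on level $m$ by the map
\[t\mapsto b_m(t)\quad\text{if }m<m_0+\ell,\qquad t\mapsto t+1\quad\text{otherwise}.\]
By \eqref{eq:backtrack}, $t_i=y_i$ on levels at most $m_0$, and $t_i-K(i)$ is constant on the union of the levels at least $m_0+2\ell$.

Similarly, define $(t'_i)$ to equal $y_i$ for large $i$, using $b_m$ if $m>m_1-\ell$ and $t\mapsto t+1$ otherwise. Then $t'_i=y_i$ on levels at least $m_1$, and $t'_i-K(i)$ is constant on the union of the levels at most $m_1-2\ell$.

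Order a level $m$ of the window lexicographically, by $([y_i],t_i)$ if $m\le m_1-2\ell$, and by $([y_i],t'_i)$ if $m\ge m_0+2\ell$. On the \emph{middle} levels, where both rules apply, they agree: each is the order by $([y_i],K(i))$. The orders on levels $m_0$ and $m_1$ are unchanged.

This is a diagram. Both coordinates are constant across $a$-edges. The $b$-edges on a given level act on classes by a well-defined, strictly increasing map, by Lemma~\ref{lemma:classes}(1), and they act on the second coordinate by a single increasing homeomorphism. This gives (D1). Lemma~\ref{lemma:classes}(2) gives (D2).

Along a barrier $e_{m_0-1},\dots,e_{m_1}$ the classes $[y(e_j)]$ do not increase. If they were all equal, then $K(\tail(e_j))$ would not increase as $j$ runs through the middle levels. This contradicts \eqref{eq:drift}, since the first and last middle levels differ by $\ell^2$. Hence $[y(e_{m_1})]<[y(e_{m_0-1})]$. The set $I\cap Y$ is nonempty and lies in a single class, so the conclusion follows.
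\end{proof}

\subsubsection{Removing the barriers}
Choose a multiple $D$ of $qh$ with $D\ge\Lambda+q^2h\ell$. Make the change of Lemma~\ref{lemma:window} in the window, and copy it to all translates of the window by multiples of $D$. This gives a diagram of period $D$. By \eqref{eq:return}, these translations change the $y_i$ by powers of $T$, which preserve every cell. So the conclusion of the lemma holds in each window.

Follow a barrier from one window to the next. In this stretch the order is the original one, so the values $y(e_j)$ do not increase. There are $D-\Lambda\ge q\ell\cdot qh$ of them, lying in at most $q\ell$ cells. Hence $qh$ consecutive values lie in one cell $I$, which is therefore heavy. The barrier enters the next window in or to the left of $I$, and leaves it to the left of $I$.

So the heavy cells found in successive stretches move strictly to the left. There are at most $\ell$ of them, so no barrier traverses $\ell+1$ stretches. The diagram is unobstructed, and Theorem~\ref{theorem:dichotomy} is proved.\qed

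\subsection{Words with exponent sum zero in $a$}\label{subsection:zero}

\begin{proposition}
Let $w$ have length $\ell$, with $h_a=0$ and $h_b>0$. Either all its fringes are empty, or $\fr_w(p/q)\ge1/\ell$ whenever $q\ge\ell$. If $w$ omits $b^{-1}$, the first alternative holds.
\end{proposition}

\begin{proof}
If some fringe is nonempty, then some action with $b<\id$ has an orbit with $x_{i+\ell}=x_i$. This is impossible if $w$ is a product of conjugates of $b$. In general, $H$ takes at most $\ell$ consecutive values, which are distinct modulo $q$. Move the points of level $m$ into $(mp/q,(mp+1)/q)$, preserving their order. The edges then define partial maps, and $w$ has a fixed point for any extensions $a,b$. Extend $a$ so that $a(k/q)=(k+p)/q$. Some extension of $b$ fixes every $k/q$, so by Lemma~\ref{lemma:extension} we can give $\rot(b)$ any value in $[-1/\ell,0]$.
\end{proof}

\section{Examples and special cases}\label{section:examples}

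We first recover Chowdhury's theorem. The expression below condenses his algorithm for $\sigma_w$.

\begin{corollary}\label{corollary:positive}
Let $w=b^{\beta_k}a^{\alpha_k}\cdots b^{\beta_1}a^{\alpha_1}$ with all exponents positive. Then $\delta_w=0$ and
\[\sigma_w(g)=\frac1g\sum_{j\in\Z/g\Z}\max\{\beta_i:\alpha_1+\dots+\alpha_i\equiv j\pmod g\},\]
where the maximum of the empty set is $0$.
\end{corollary}

\begin{proof}
The itinerary is nondecreasing. It contains $j$ exactly $\beta_i$ times if $j\equiv\alpha_1+\dots+\alpha_i\pmod h$, and omits all other integers. A $q$-periodic supersequence contains $j$ and $j+q$ equally often, so it contains $j$ at least as often as the displayed maximum. The nondecreasing sequence with exactly these multiplicities is a supersequence. The length of a supersequence is the total multiplicity of $0,\dots,q-1$.
\end{proof}

\begin{example}[The correction term]\label{example:correction}
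Let $k$ be odd and positive, and let $w=a^{k+2}ba^{-k}b$. Then
\[N_w(q)=\begin{cases}q&\text{if $q$ is even},\\ \frac12\bigl(3q+\min(q,k)\bigr)&\text{if $q$ is odd}.\end{cases}\]
Thus $\sigma_w(1)=3/2$, the term $\delta_w$ does not vanish, and it need not be periodic from the start.

To see this, note that $h=2$ and $A=(\dots,0,-k,2,2-k,\dots)$ contains each integer once. For even $q$, the sequence $A$ is its own shortest supersequence. For odd $q$ there are two strands, $A$ and $A+1$. A schedule of rise $q$ has length $2q-|E\cap[0,q)|$, where $E$ is the $q$-periodic set of heights whose two letters share a fibre.

Two heights occur in opposite orders on the two strands exactly when their difference is odd and at most $k$ in absolute value. Otherwise they occur in increasing order on both. So $E$ has no odd differences of size at most $k$. Conversely, every $q$-periodic set with this property comes from a schedule: list its elements in increasing order, and insert the remaining letters periodically. If $E$ is nonempty, its gaps in one period add up to $q$. All are at least $2$, and one is odd, hence at least $k+2$. So $|E\cap[0,q)|\le\max(0,(q-k)/2)$. For $q>k$, equality holds with $E=\{0,2,\dots,q-k-2\}+q\Z$.
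\end{example}

\begin{example}[Supersequences are unavoidable]
Let $s_0,\dots,s_{k-1}$ be nonempty strings in $0$ and $1$. Take $h=2k$, and let $A_1,\dots,A_n$ be the concatenation of $s_0,s_1+2,\dots,s_{k-1}+2(k-1)$. Define $w=a^hb_{A_n}\cdots b_{A_1}$. In a $2$-periodic supersequence of length $N$, the terms equal to $0$ or $1$ form a string of length $N$ that contains every $s_j$ as a subsequence. Conversely, concatenating the even translates of such a string gives a $2$-periodic supersequence. So $1/\fr_w(1/2)$ is the length of a shortest common supersequence of $s_0,\dots,s_{k-1}$. Computing this length is NP-hard \cite{RU}, so no formula as simple as Corollary~\ref{corollary:positive} should be expected.
\end{example}

\begin{example}[A wild word]
Let $w=ab^2ab^{-1}$. Condition (D2) determines a unique diagram, which is periodic. On an even level, the head of the incoming $a$-edge lies strictly below the tail of the outgoing one. No barrier can pass such a level, so $w$ is wild.
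\end{example}

The last example shows that the Supersequence Formula does not extend to all tame words.

\begin{proposition}
Let $c=b_3b_2b_1$, and let
\[w=a^4\cdot bcb^{-1}=a^4ba^{-3}bababab^{-1}.\]
Then $w$ is tame. If $4\mid q$, then $\fr_w(p/q)=4/q$ for $p\equiv1\pmod4$, and $\fr_w(p/q)<4/q$ for $p\equiv3\pmod4$.
\end{proposition}

\begin{proof}
The word $bcb^{-1}$ is a product of conjugates of $b$, so $w$ is tame. Write $q=4N$, and take an action showing that $\epsilon\in\Phi_w(p/q)$. Apply Lemma~\ref{lemma:necessary} to the word $ab$ and the pair $(a^4,bcb^{-1})$. Since $N_{ab}(N)=N$, we get $\rot(c)\ge-1/N$. As $c<b_1$, it follows that $\epsilon\le1/N$.

Suppose that $\epsilon=1/N$. Then $c^N(x)=x-1$ for some $x$. Let $Z=\{z_k\}$ be an orbit of $b$ with $b(z_k)=z_{k-1}$ and $z_{k+N}=z_k+1$. The successive images of $x$ under $b_1,b_2,b_3,b_1,\dots$ divide $[x-1,x)$ into $3N$ intervals $[b_j(y),y)$. Each contains a point of $a^{-j}Z$, and this accounts for all $N$ points of $a^{-j}Z$ in $[x-1,x)$. Applying $a^3$, we see that the points of $Z$, $aZ$, $a^2Z$ alternate in this order from left to right.

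Choose $m$ with $z_{k+m}<a(z_k)<z_{k+m+1}$ for all $k$. Then $a^2(z_k)$ lies between $a(z_{k+m})$ and $a(z_{k+m+1})$, so the alternation gives $z_{k+2m}<a^2(z_k)<z_{k+2m+1}$. Hence $2m/N\le2p/q\le(2m+1)/N$, that is, $4m\le p\le4m+2$. For $p\equiv3\pmod4$ we conclude that $4/q\notin\Phi_w(p/q)$, and so $\fr_w(p/q)<4/q$ by Corollary~\ref{corollary:closed}.

Now let $p=4m+1$, and rescale $\R$ so that the circle has length $q$. Let $b$ commute with translation by $4$ and send $[0.5,3.5]$ into $(-0.1,0)$. Put $x=b(3.5)$. Let $f\ge\id$ commute with translation by $4$, be the identity outside $(-0.2,0)+4\Z$, and satisfy $f(-0.1)=x$. Put $a=f+p$, so that $\rot(a)=p/q$. Writing $k^-$ for some point of $(k-0.1,k)$, we have
\[x\xrightarrow{b^{-1}}3.5\xrightarrow{ba}(4+4m)^-\xrightarrow{ba}(4+8m)^-\xrightarrow{ba}(4+12m)^-\xrightarrow{a^{-3}}1^-\xrightarrow{b}0^-.\]
The final $a^4$ sends this point beyond $f(-0.1)+4p=x+4p$. Since $w$ commutes with translation by $4$, we obtain $\rot(w)\ge4p/q$. By tameness, equality holds whenever $\rot(b)<0$.

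The values of $b$ on $(3.5,4.5)$ are still free. Choosing $b(4)=0$ gives $\rot(b)=-4/q$, and choosing $b(3.7)=3.7$ gives $\rot(b)=0$. Interpolating shows that $(0,4/q]\subset\Phi_w(p/q)$.
\end{proof}

\section{Projective self-similarity}\label{section:similarity}

For positive words with $h_a$ prime, Chowdhury \cite{Chowdhury} wrote down projective maps that preserve the graph of $\fr_w$. His argument applies to a whole congruence group, and the correction term measures how far it fails for the words of \S\ref{section:formula}.

\begin{corollary}
Let $w$ be as in Theorem~\ref{theorem:formula}, and let $\gamma=(\gamma_{ij})\in\mathrm{GL}(2,\Z)$ with $h\mid\gamma_{21}$. Let $x=p/q$, and suppose that $q'=|\gamma_{21}p+\gamma_{22}q|\neq0$. Then
\[\fr_w\Bigl(\frac{\gamma_{11}x+\gamma_{12}}{\gamma_{21}x+\gamma_{22}}\Bigr)=\frac{\fr_w(x)}{|\gamma_{21}x+\gamma_{22}|}\cdot\frac{1+\delta_w(q)/(\sigma q)}{1+\delta_w(q')/(\sigma q')},\]
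where $\sigma=\sigma_w(\gcd(q,h))$.
\end{corollary}

\begin{proof}
The image of $x$ has reduced denominator $q'=q\,|\gamma_{21}x+\gamma_{22}|$. Since $\gamma_{22}$ is a unit modulo $h$, we have $\gcd(q',h)=\gcd(q,h)$. Now apply Theorem~\ref{theorem:formula} at both points.
\end{proof}

The last factor is $1$ for positive words, and is $1+O(1/q+1/q')$ in general. So the graph of $\fr_w$ is always asymptotically self-similar for these words. It need not be exactly self-similar. For $w=a^3ba^{-1}b$, the map $x\mapsto x/(2x+1)$ sends $1$ to $1/3$, while Example~\ref{example:correction} gives $\fr_w(1)=1/2$ and $\fr_w(1/3)=1/5$ rather than $1/6$.

\end{document}
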